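# Flavor Breaking in Top Couplings beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare $B$ decays test whether new physics couples differently to the top quark than to light quarks. How accurately can we translate them into the flavor structure of the Standard Model Effective Field Theory (SMEFT)? For the operators that shift the $W$ and $Z$ couplings of quarks, this translation has been available at one loop. Working in Minimal Flavor Violation, we reduce it at any order in QCD to Standard Model coefficients and three additional functions. We calculate these functions at two loops with exact dependence on $m_t/M_W$. The result is the two-loop QCD matching for $b\to s\ell^+\ell^-$, $b\to s\nu\bar\nu$ and $B_s$ mixing, and the three-loop matching for $b\to s\gamma$. The ambiguity from the top-mass scheme shrinks by a factor of five or more. We also find that $B\to X_s\gamma$ is one third less sensitive to flavor breaking than in the fit that motivated this work.

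## 1 Introduction

Heavy particles that interact mainly with the top quark would modify its weak couplings. The LHC measures these couplings directly, and $b\to s$ transitions probe them in loops. Bruggisser, Schäfer, van Dyk and Westhoff combined both sources in a SMEFT fit with Minimal Flavor Violation (MFV) [1]. Their central finding is that flavor breaking in the operators $O_{\phi q}^{(1)}$ and $O_{\phi q}^{(3)}$ is tightly constrained. A follow-up analysis added $B_s$ mixing, $Z$-pole data and dijets [2].

These fits rely on the matching of the SMEFT onto the Weak Effective Theory (WET). In the Standard Model (SM), the matching is known at two or three loops in QCD [3–7]. For the SMEFT operators, the leading logarithms [8] and the one-loop terms [9–12] are known. The SMEFT evolution has recently reached two loops [13], and two-loop matching corrections have been obtained in particular for electroweak observables [14,15]. To our knowledge, no QCD correction to the loop matching of $O_{\phi q}^{(1,3)}$ or $O_{\phi u}$ onto $b\to s$ operators has been published. Without it, the result depends on which definition of the top mass one inserts.

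Can the SMEFT contribution be computed at the same order as the SM term it interferes with?

We show that it can, using two older ideas. The first is to keep the top and charm sectors of the SM amplitude apart [5,6]. Ali and Misiak used this separation to extract $V_{ts}$ from $B\to X_s\gamma$ at next-to-leading order without CKM unitarity [16], which is the closest precedent for our treatment of the dipole operators. The second is Sirlin's current algebra [17], which makes certain gauge-dependent terms independent of QCD. These arguments leave three functions undetermined, and their two-loop calculation is our main new result.

In Sec. 2 we define the operators and flavor parameters. In Sec. 3 we derive the matching relations and give the two-loop functions. Sec. 4 applies them to the flavor tests of Ref. [1], and we conclude in Sec. 5. The loop calculations are given in Apps. A and B.

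## 2 Higgs-current operators and their flavor structure

### 2.1 SMEFT operators

We add to the SM Lagrangian the terms $C\,O/\Lambda^2$ with

$$
\begin{aligned}
O_{\phi q}^{(1),kl}&=(\phi^\dagger i\overleftrightarrow D_\mu\phi)(\bar Q^k\gamma^\mu Q^l),\\
O_{\phi q}^{(3),kl}&=(\phi^\dagger i\overleftrightarrow D^I_\mu\phi)(\bar Q^k\gamma^\mu\tau^I Q^l),\\
O_{\phi u}^{kl}&=(\phi^\dagger i\overleftrightarrow D_\mu\phi)(\bar U^k\gamma^\mu U^l),
\end{aligned}\tag{2.1}
$$

and work at order $1/\Lambda^2$. In the up mass basis, MFV gives $C^{kl}=(a+b\,y_t^2\delta_{k3})\delta_{kl}$ for each operator, up to terms of order $y_b^2$. We write $a^{(\pm)}=a_{\phi q}^{(1)}\pm a_{\phi q}^{(3)}$, and likewise for $b$ and $C$. Of the six parameters, four combinations enter $b\to s$ transitions:

$$
(\delta_0,\ \delta_t,\ \beta,\ \rho)=\frac{v^2}{\Lambda^2}\left(a_{\phi q}^{(3)},\ \ b_{\phi q}^{(3)}y_t^2,\ \ b^{(+)}y_t^2,\ \ a_{\phi u}+b_{\phi u}y_t^2-a^{(+)}\right).\tag{2.2}
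$$

Here $v=246$ GeV. The parameter $\delta_t$ measures flavor universality breaking in charged currents.

In the unitary gauge, the operators affect the diagrams below only through the $W$ and $Z$ vertices. The CKM matrix in the $W$ vertex becomes

$$
\widehat V_{ij}=(1+\delta_0+\delta_t\,\delta_{i3})\,V_{ij}.\tag{2.3}
$$

The $Z$ couplings $T_3-s_w^2Q$ of $u_L$, $d_L$ and $u_R$ shift by $-v^2/(2\Lambda^2)$ times $C^{(-)}$, $C^{(+)}$ and $C_{\phi u}$, respectively.

### 2.2 Power counting

The parameter $\beta$ generates a tree-level $bsZ$ coupling. If $\mathcal C_{10}$ is close to its SM value, $B_s\to\mu^+\mu^-$ requires $|\beta|\lesssim10^{-3}$, the size of the one-loop effects of the other parameters. We therefore count $\beta$ as a one-loop quantity and keep its tree-level contribution.

All SMEFT coefficients are $\overline{\rm MS}$ quantities at the matching scale $\mu$. The ultraviolet poles are absorbed by $\beta$ and by four-fermion coefficients, whose tree-level contributions should be added to our formulas when present. We neglect light-quark masses, except for one power of $m_b$ in the dipole operators.

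## 3 Flavor effects in $b\to s$ transitions

### 3.1 Weak effective theory

We normalize the WET with the CKM factor that is accessible in tree-level processes,

$$
\hat\lambda=-\sum_{i=u,c}\widehat V_{is}^*\widehat V_{ib}=(1+2\delta_0)V_{ts}^*V_{tb},\tag{3.1}
$$

and write

$$
\begin{aligned}
\mathcal L={}&\frac{4G_F}{\sqrt2}\hat\lambda\Big[\sum_{i=1}^{10}\mathcal C_i\mathcal O_i-\frac{\alpha}{2\pi s_w^2}X\,(\bar s_L\gamma_\mu b_L)(\bar\nu_L\gamma^\mu\nu_L)\Big]\\
&-\frac{G_F^2M_W^2}{4\pi^2}\hat\lambda^2\,S\,(\bar s_L\gamma_\mu b_L)^2+\text{h.c.}
\end{aligned}\tag{3.2}
$$

The $\mathcal O_i$ are the operators $P_i$ of Ref. [5], multiplied by $\alpha_s/4\pi$ for $i\ge7$. We define $Y=-s_w^2\mathcal C_{10}$.

Refs. [5,6] give separate coefficients $\mathcal C_i^t$ and $\mathcal C_i^c$ for an internal top quark and a massless internal quark. They are defined in the background-field Feynman gauge, with $\mathcal C_i^{\rm SM}=\mathcal C_i^t-\mathcal C_i^c$. With $\alpha_F=C_F\alpha_s/4\pi$, one has to two loops

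$$
Y^t=Y^{\rm SM}-\tfrac14(1+3\alpha_F),\qquad X^t=X^{\rm SM}-1+\tfrac32\alpha_F.\tag{3.3}
$$

We use the abbreviations

$$
x=\frac{m_t^2(\mu)}{M_W^2},\qquad u=x-1,\qquad L=\ln\frac{\mu^2}{M_W^2},\qquad L_t=L-\ln x,
$$

$$
\Phi={\rm Li}_2\Big(1-\frac1x\Big),\qquad \bar\Phi={\rm Li}_2(1-x)=-\Phi-\tfrac12\ln^2x.
$$

### 3.2 Matching to all orders in QCD

The matching relations are

$$
\mathcal C_i=\mathcal C_i^{\rm SM}+2\delta_t\,\mathcal C_i^t\qquad(i=1,\dots,8),\tag{3.4}
$$

$$
\begin{aligned}
\mathcal C_9&=\mathcal C_9^{\rm SM}+2\delta_t\Big(\mathcal C_9^t+\frac{\kappa_B}{s_w^2}-4\kappa_\gamma\Big)+\Big(\frac1{s_w^2}-4\Big)\Delta C,\\
Y&=Y^{\rm SM}+2\delta_t\,(Y^t+\kappa_B)+\Delta C,\\
X&=X^{\rm SM}+2\delta_t\,(X^t+\kappa_B)+\Delta C,
\end{aligned}\tag{3.5}
$$

$$
S=S^{\rm SM}+4\delta_t\big[S^{\rm SM}+T(x)\big],\tag{3.6}
$$

where

$$
\Delta C=-\frac{4\pi^2}{g^2}\beta+\delta_tP_L(x)+\delta_0\big[P_L(x)-P_L(0)\big]+\rho\,R(x),\tag{3.7}
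$$

$$
\kappa_B=\frac18-\frac38L,\qquad \kappa_\gamma=\frac18-\frac13L.\tag{3.8}
$$

The constants $\kappa_B$ and $\kappa_\gamma$ receive no QCD corrections. Eqs. (3.4) and (3.6) hold to all orders in $\alpha_s$. The same is true of Eq. (3.5), except for diagrams in which a modified $Z$ vertex sits on a closed quark loop. Those start at order $\alpha_s^2$. We now derive these relations and define $P_L$, $R$ and $T$.

**Charged currents.** Let $F(x_i)$ be the unitary-gauge amplitude with internal flavor $i$ and SM couplings to the $Z$, including all gluon corrections. Each diagram contains one factor $\widehat V_{is}^*\widehat V_{ib}$, so

$$
\sum_i\widehat V_{is}^*\widehat V_{ib}F(x_i)=\hat\lambda\big[F(x)-F(0)+2\delta_tF(x)\big].\tag{3.9}
$$

For meson mixing there are two such factors, with a symmetric amplitude $F(x_i,x_j)$. In the SM, $S^{\rm SM}=F(x,x)-2F(x,0)+F(0,0)$. The term linear in $\delta_t$ is $4\delta_t[F(x,x)-F(x,0)]$. This is Eq. (3.6), with

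$$
T(x)=F(x,0)-F(0,0).\tag{3.10}
$$

**Neutral currents.** At leading power the $Z$ boson acts as a constant background field. Consider constant fields that couple with unit charge to $u_L$, $u_R$, $d$ or $W^+$ alone. We call the $b\to s$ vertices they induce $P_L$, $P_R$, $P_d$ and $P_W$. They include external-leg corrections and are normalized like the SM $Z$-penguin function $C(x)$.

A constant field coupled to a conserved charge can be removed by a phase rotation, so it induces no flavor change. Quark number is conserved, and so is the number of up-type quarks plus $W^+$ bosons. Hence

$$
P_d=P_W=-(P_L+P_R).\tag{3.11}
$$

The SM $Z$ penguin in the unitary gauge is therefore

$$
R\equiv\big(\tfrac12-\tfrac23s_w^2\big)P_L-\tfrac23s_w^2P_R+\big(\tfrac13s_w^2-\tfrac12\big)P_d+(1-s_w^2)P_W=-\tfrac12P_R.\tag{3.12}
$$

A massless quark on the open line stays left-handed, so $R(0)=0$.

By Eq. (3.11), only the $Z$-coupling shifts relative to that of $d_L$ matter. At $\beta=0$ these are $\delta_0+\delta_t\delta_{i3}$ for $u_L^i$ and $-\rho/2$ for $t_R$. Summing over flavors and adding the tree-level vertex gives Eq. (3.7).

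**Change of gauge.** It remains to relate $F(x)$ to the published top-sector coefficients. The difference $F(x)-F(0)$ is the gauge-independent SM amplitude, so it suffices to compare the two gauges for a massless internal quark.

We use Euclidean signature and set $M_W=1$. In a photon background, the inverse $W$ propagator in the unitary gauge is $G^{-1}_{\mu\nu}+D_\mu D_\nu$. Here

$$
G^{-1}_{\mu\nu}=(1-D^2)\delta_{\mu\nu}-2[D_\mu,D_\nu]
$$

is the inverse propagator in the background-field Feynman gauge. With $\Delta=(1-D^2)^{-1}$ and $j_\mu=[D_\nu,[D_\nu,D_\mu]]$, commuting derivatives gives $G^{-1}_{\mu\nu}D_\nu=D_\mu\Delta^{-1}-j_\mu$. To first order in $j$, the unitary-gauge propagator is then

$$
G_{\mu\nu}-D_\mu\Delta D_\nu-i\big(j_\mu k_\nu+k_\mu j_\nu+k\!\cdot\! j\,k_\mu k_\nu\big)\Delta^2.\tag{3.13}
$$

Every extra term takes the divergence of at least one weak current. For a massless internal quark, the chiral Ward identity collapses the quark line to the local current $\bar s_L\gamma_\mu b_L$. This current is conserved and receives no QCD matching correction. Terms linear in $m_b$ collapse to a mass term, which is removed by rediagonalizing the mass matrix.

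Let $\langle\cdots\rangle$ denote the loop integral, normalized to $\int k^2dk^2$ in four dimensions. At coincident points, $D_\mu\Delta$ equals $-j_\mu\langle\Delta^2\rangle/6$ in this normalization. After $\overline{\rm MS}$ subtraction, Eq. (3.13) leaves $-i\gamma\cdot j$ times

$$
\big\langle\Delta^2(2+k^2/d)\big\rangle-\tfrac16\langle\Delta^2\rangle=\big(\tfrac32L-\tfrac12\big)-\tfrac16L.\tag{3.14}
$$

This vanishes for an on-shell photon because $j=0$. There is no analogous term for gluons, which do not couple to the $W$. This proves Eq. (3.4).

In the semileptonic boxes, the longitudinal terms give the first integral in Eq. (3.14) alone, see Eq. (A.7). The box enters $X$ and $Y$ with a factor $-1/4$. The $j$ terms enter $-\mathcal C_9/4$ with the same factor, because for a massive quark they must cancel the gauge dependence of the $Z$ penguin, Eq. (A.8). The massless $Z$ penguin vanishes in both gauges. This gives Eq. (3.8) and completes the derivation of Eq. (3.5).

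### 3.3 Two-loop results

We write each function as

$$
f=f_0+\alpha_F\Big[(6L_t+8)\,x\frac{\partial f_0}{\partial x}+\hat f\,\Big],\tag{3.15}
$$

with the derivative taken at fixed $L$. Dropping the derivative term gives the result in terms of the pole mass. The one-loop terms are

$$
\begin{aligned}
P_{L,0}&=-\frac x2\Big(L_t+\frac12\Big)-\frac38,\\
R_0&=\frac x{16}\Big[-L_t+\frac{x-7}{2u}+\frac{3\ln x}{u^2}\Big],\\
T_0&=-\frac x4\Big[L_t+\frac32-\frac3u+\frac{3(2x-1)\ln x}{u^2}\Big].
\end{aligned}\tag{3.16}
$$

At two loops we find (App. A)

$$
\begin{aligned}
\hat P_L={}&\frac32xL_t^2+\Big(3x-\frac34\Big)L_t+\frac x4+\frac7{16}+\frac3{4u}\\
&-\frac{3x(x-2)}{2u}\Phi-\frac{3(2x^2-2x+1)}{4u^2}\ln x,\\
\hat R={}&\frac{3x}{16}\Big[L_t^2+4L_t+\frac{x+2}u-\frac{2(2x^2-6x+7)\Phi+(4x-7)\ln x}{u^2}\Big],\\
\hat T={}&\frac{3x}4\Big[L_t^2+4L_t+1-\frac9u+\frac{6(2x-1)\Phi+3\ln x}{u^2}\Big].
\end{aligned}\tag{3.17}
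$$

The massless limit is $P_L(0)=-\frac38-\alpha_F(\frac34L+\frac5{16})$.

Gluon exchange between the two quark lines adds $(\alpha_s/12\pi)\,T_8$ to $T$, where (App. B)

$$
\begin{aligned}
T_8={}&(6L+11)T_0+\frac{3x}2\Big(\frac{L^2}2+3L+\frac{37}8\Big)+t_W+t_G,\\
t_W={}&\frac{8-12x+6x^2}{xu^2}\bar\Phi-\frac{6x+4x^2}{u^2}\Phi-\frac{4(x+2)}x\zeta_2-\frac{x+8}{u^2}\ln x+\frac{29x-8}u,\\
t_G={}&-\frac{3x^2(x-8)}{2u^2}(\Phi-\bar\Phi)-\frac{3x^2(3x-16)}{4u^2}\ln x-\frac{3x(3x+79)}{8u}.
\end{aligned}\tag{3.18}
$$

We use an anticommuting $\gamma_5$, $d=4-2\epsilon$, and the evanescent structure

$$
\gamma_\mu\gamma_\nu\gamma_\rho P_L\otimes\gamma^\mu\gamma^\nu\gamma^\rho P_L-(16-4\epsilon)\,\gamma_\mu P_L\otimes\gamma^\mu P_L,\tag{3.19}
$$

where $P_L$ denotes the chiral projector. Adding $c\,\epsilon^2$ to $16-4\epsilon$ shifts $T_8$ by $-cx/8$, which amounts to a redefinition of the four-quark SMEFT coefficient.

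**Checks.** The scale dependence must cancel against local anomalous dimensions. Including $dx/dL=-6\alpha_Fx$, we obtain

$$
\begin{aligned}
\frac{dP_L}{dL}&=-\frac x2(1+2\alpha_F)-\frac34\alpha_F,\qquad\quad \frac{dR}{dL}=-\frac x{16}(1-4\alpha_F),\\
\frac{dT}{dL}&=-\frac x4(1-4\alpha_F)+\frac{\alpha_s}{12\pi}\Big(6T+\frac74x\Big).
\end{aligned}\tag{3.20}
$$

The inhomogeneous terms are polynomial in $x$, as required. The term proportional to $T$ is the known QCD running of the mixing operator.

All functions are regular at $x=1$. For $x\to\infty$, the terms of order $x$ depend only on $L_t$, as they must in the gaugeless limit. In $T_8$ this involves a cancellation of $\ln x$ and $\ln^2x$ between three separately computed pieces. Finally, our form factors reproduce the two-loop SM box functions of Ref. [4], see App. A.

## 4 Flavor tests with bottom observables

### 4.1 Size of the QCD corrections

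We evaluate the formulas at $\mu=m_t(m_t)=163$ GeV, with $x=4.11$ and $\alpha_s=0.108$. Table 1 compares the $\overline{\rm MS}$ mass with the one-loop pole mass, $x\to x(1+8\alpha_F)=4.49$.

| | 1 loop, $\overline{\rm MS}$ | 1 loop, pole | 2 loops, $\overline{\rm MS}$ | 2 loops, pole |
|---|---|---|---|---|
| $\partial Y/\partial\delta_t$ | −0.825 | −0.589 | −0.788 | −0.813 |
| $\partial X/\partial\delta_t$ | −1.243 | −0.990 | −1.192 | −1.218 |
| $P_L(x)-P_L(0)$ | −1.028 | −0.925 | −0.979 | −0.992 |
| $R$ | −0.007 | 0.027 | 0.002 | −0.004 |
| $T$ | −3.802 | −3.932 | −3.861 | −3.865 |

*Table 1: Matching coefficients in two top-mass schemes.*

At one loop, the effect of $\delta_t$ on $B_s\to\mu^+\mu^-$ differs by about 30% between the schemes. At two loops the difference is 3%. In every row it falls by at least a factor of five.

For the dipole operators, Eq. (3.4) lets us use the two-loop functions of Ref. [5] and the three-loop constants of Ref. [6]. With $\tilde\alpha_s=\alpha_s/4\pi$,

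$$
\begin{aligned}
\mathcal C_7^t&=0.4515-3.12\,\tilde\alpha_s+12.05\,\tilde\alpha_s^2=0.426,\\
\mathcal C_8^t&=0.2386-1.00\,\tilde\alpha_s-1.2\,\tilde\alpha_s^2=0.230.
\end{aligned}\tag{4.1}
$$

### 4.2 Observables and discussion

The latest SM analysis [18] gives

$$
10^4\,\mathcal B(B\to X_s\gamma)=(3.54\pm0.14)-8.51\,\Delta\mathcal C_7-2.16\,\Delta\mathcal C_8
$$

for shifts defined at 160 GeV. This formula omits shifts of the QCD-penguin coefficients, which change the slope in $\delta_t$ by less than 1%. We take $S^{\rm SM}=2.31$ and $Y^{\rm SM}=0.954$, and set the four-fermion coefficients to zero at $\mu=m_t$. To linear order,

$$
\begin{aligned}
10^4\,\mathcal B(B\to X_s\gamma)&=3.54-8.2\,\delta_t,\\
\Delta M_s/\Delta M_s^{\rm SM}&=1-2.7\,\delta_t,\\
Y&=0.954-93\,\beta-0.79\,\delta_t-0.98\,\delta_0+0.002\,\rho.
\end{aligned}\tag{4.2}
$$

**Flavor universality.** Ref. [1] attributes its bound to an interplay of $a_{\phi q}^{(3)}$ and $b_{\phi q}^{(3)}$ in $B\to X_s\gamma$. Eqs. (3.4) and (3.6) show that, to all orders in QCD, $a_{\phi q}^{(3)}$ enters this decay and $\Delta M_s$ only through the normalization $\hat\lambda$. For given $\hat\lambda$, both observables measure flavor breaking alone. The decay $B_s\to\mu^+\mu^-$ then determines $\beta$.

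As an illustration, we use the measurement $\mathcal B(B\to X_s\gamma)=(3.49\pm0.19)\times10^{-4}$ quoted in Ref. [18]. We also use $\Delta M_s=17.765(6)\,{\rm ps}^{-1}$ and $\Delta M_s^{\rm SM}=18.23(63)\,{\rm ps}^{-1}$ [19]. Taking the CKM inputs of these predictions and adding uncertainties in quadrature, we find

$$
b_{\phi q}^{(3)}y_t^2\,\frac{{\rm TeV}^2}{\Lambda^2}=
\begin{cases}0.10\pm0.47 & \text{from } B\to X_s\gamma,\\ 0.16\pm0.21 & \text{from } \Delta M_s.\end{cases}\tag{4.3}
$$

**Comparison at one loop.** We compare with the matching table in the first arXiv version of Ref. [1]. For this we set $\mu=m_Z$, $m_t=173$ GeV, $y_t=1$, $s_w^2=0.231$ and $\Lambda=1$ TeV, and normalize to $V_{ts}^*V_{tb}$.

| Parameter | $(\mathcal C_9,\mathcal C_{10})$ here | Ref. [1] | $(\mathcal C_7,\mathcal C_8)$ here | Ref. [1] |
|---|---|---|---|---|
| $a^{(-)}$ | (−0.01, 0.10) | (−0.01, 0.1) | (0, 0) | (0, 0) |
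| $a^{(3)}_{\phi q}$ at $a^{(-)}=0$ | (0.25, −0.82) | (0.25, −0.82) | (−0.024, −0.012) | (−0.034, −0.017) |
| $b^{(3)}_{\phi q}$ at $b^{(+)}=0$ | (−0.03, −0.80) | (−0.04, −0.79) | (0.054, 0.029) | (0.077, 0.041) |

*Table 2: One-loop matching contributions per unit flavor parameter.*

The semileptonic entries agree within rounding. The dipole entries of Ref. [1] are larger by a common factor of about 1.4. Our $a^{(3)}_{\phi q}$ entries are fixed by a simple rescaling of the SM coefficients. The factor is close to $m_b(m_b)/m_b(m_Z)$, which suggests a mismatch in the mass that normalizes the operators, but we have not traced its origin.

For $\Lambda=1$ TeV, Eq. (4.2) gives a slope of $-0.50$ in $b_{\phi q}^{(3)}y_t^2$, compared with $-0.76$ in Ref. [1]. The constraint from $B\to X_s\gamma$ is correspondingly weaker than found there.

## 5 Conclusions and outlook

We have extended the matching behind the top–bottom test of flavor universality beyond one loop. For $O_{\phi q}^{(1)}$, $O_{\phi q}^{(3)}$ and $O_{\phi u}$ in MFV, it is now known to two loops in QCD for semileptonic decays and meson mixing, and to three loops for the dipole operators. The functions $X$, $Y$ and $S$ also apply to the top contribution in $b\to d$ and $s\to d$ transitions.

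We have not repeated the global fit with LHC data, and Eq. (4.3) does not replace it. Two-loop electroweak corrections, including those of order $y_t^4$, remain to be calculated. So do the QCD corrections to electroweak loops with an insertion of $\beta$, which matter only outside the region $|\beta|\lesssim10^{-3}$. The loop matching of four-quark operators is not improved here. Our relations are in closed form and can be inserted directly into existing fits.

## A Gluon corrections on one quark line

We work in Euclidean space with $M_W=1$. We write $z=k^2$, $s=z+x$, $\Delta=1/(1+z)$ and $\not k=\gamma\cdot k$. The $W$ propagator is $\Delta(\delta_{\mu\nu}+k_\mu k_\nu)$. The bracket $\langle\cdots\rangle$ stands for $16\pi^2(\mu^2e^{\gamma_E}/4\pi)^\epsilon\int d^dk/(2\pi)^d$.

**Form factors.** Let $\mathcal M_{\mu\nu}(k)$ be the forward $b\to s$ amplitude with two weak currents, at zero quark momenta. At tree level it is $\gamma_\mu\not k\gamma_\nu/s$. We define

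$$
\mathcal M_{\mu\mu}=(2-d)f_A\not k,\qquad k_\mu\mathcal M_{\mu\nu}=\gamma_\nu-x\Big(v_1\gamma_\nu+v_2\frac{k_\nu\not k}z\Big),\tag{A.1}
$$

together with $f_V=v_1+v_2/d$ and $f_S=v_1+v_2$. At tree level $f_A=f_V=f_S=1/s$. By the Ward identity, $f_V$ and $f_S$ are correlators with one and two scalar vertices.

At order $\alpha_F$ there is one self-energy diagram, two vertex diagrams and one box. With $I_n=\langle (l^2)^{-n}[(k+l)^2+x]^{-1}\rangle_l$, tensor reduction gives the building blocks

$$
J=-\frac{I_1+sI_2}{2z},\qquad H_n=\frac{I_{n-2}+2sI_{n-1}+s^2I_n}{4z},
$$

$$
\sigma_1=(2-d)\Big(I_1-\frac{I_0+sI_1}{2z}\Big),\qquad \sigma_2=dI_1-\frac3\epsilon.
$$

The last two are the vector and mass parts of the self-energy. With $\omega=(d-2)^2/d$ and mass counterterms included, the coefficients of $\alpha_F$ are

$$
\begin{aligned}
sf_V^{(1)}={}&\frac{2z\sigma_1+(z-x)\sigma_2}s-\frac3\epsilon+(d+\omega)I_1+4zJ+\omega sI_2,\\
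sf_S^{(1)}={}&\frac{(z-x)\sigma_1-2x\sigma_2}s-\frac6\epsilon+2d(I_1+zJ)+2(d-2)xJ\\
&+(2-d)s(2H_3+J-I_2),\\
sf_A^{(1)}={}&sf_S^{(1)}+\frac6\epsilon+8(H_2-I_1).
\end{aligned}\tag{A.2}
$$

Let $r=x/z$, $\ell=\ln(1+z/x)$, $w=1+2r-2r(1+r)\ell$ and $N=1/\epsilon+L_t$. Up to terms of order $\epsilon$,

$$
I_0=-x(N+1),\qquad I_1=N+2-(1+r)\ell,
$$

$$
sI_2=-N+(1-r)\ell,\qquad H_3=\frac{I_2}d+\frac{3w}{8s}.
$$

All poles cancel in Eq. (A.2). The functions $xf_V$, $xf_S$ and $f_A$ take the form (3.15), with

$$
s\hat f_V=-6\ell,\qquad s\hat f_S=-6\ell-3w,\qquad s\hat f_A=6r\ell-3.\tag{A.3}
$$

The $k$ integrals diverge logarithmically, so we also need the large-$z$ behavior to order $\epsilon$. Let $\xi=c_\Gamma(\mu^2/z)^\epsilon$ with $c_\Gamma=1-\zeta_2\epsilon^2/2$. At $x=0$,

$$
I_0=0,\quad I_1=\frac{\xi}{\epsilon(1-2\epsilon)},\quad zI_2=-(1-2\epsilon)I_1,\quad z^2I_3=-\epsilon(1-2\epsilon)I_1.
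$$

Eq. (A.2) then gives

$$
\begin{aligned}
zf_V^{(1)}&\to\xi\,(6/\epsilon+8+13\epsilon)-6/\epsilon,\\
zf_S^{(1)}&\to\xi\,(6/\epsilon+5+9\epsilon)-6/\epsilon,\\
zf_A^{(1)}&\to-\xi\,(3+7\epsilon).
\end{aligned}\tag{A.4}
$$

**Integration.** We need four integrals,

$$
K_1=x\langle\Delta f_V\rangle,\qquad K_2=x\langle\Delta^2f_V\rangle,
$$

$$
K_3=\frac{4x}d\langle z\Delta^2f_S\rangle,\qquad K_4=\frac{2(d-2)}d\langle z\Delta^2f_A\rangle.
$$

We split them at a large value $z_*$. Below $z_*$ we set $d=4$, use partial fractions, and apply

$$
\int_0^\infty dz\,\ell\,\Delta^2=\frac{\ln x}u,\qquad\int_0^\infty dz\,\frac{\ell\,\Delta}s=\frac\Phi u.
$$

Above $z_*$ we use Eq. (A.4) with the measure $c_\Gamma\mu^{2\epsilon}z^{1-\epsilon}dz/(1-\epsilon)$. With $t=\ln(\mu^2/z_*)$, the finite parts of these tails are

$$
\begin{aligned}
K_1/x:&\quad t+1+\alpha_F\big(3t^2+8t+\tfrac{15}2\big),\\
K_3/x:&\quad t+\tfrac32+\alpha_F\big(3t^2+5t+3\big),\\
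K_4:&\quad t+\tfrac12-\alpha_F\big(3t+\tfrac{17}4\big).
\end{aligned}\tag{A.5}
$$

The tails already contain their share of the derivative term in Eq. (3.15). The dependence on $z_*$ cancels in the sum. Writing $\sigma=L_t+\frac32+\frac1u-(2x-1)\ln x/u^2$, we obtain

$$
\begin{aligned}
K_{1,0}&=x\Big(L_t+1-\frac{\ln x}u\Big), &\hat K_1&=x\Big(-3L_t^2-6L_t-\frac12+\frac{6\Phi}u\Big),\\
K_{2,0}&=x\Big(\frac{x\ln x}{u^2}-\frac1u\Big), &\hat K_2&=-\frac{6x(x\Phi-\ln x)}{u^2},\\
K_{3,0}&=x\sigma, &\hat K_3&=x\Big(-3L_t^2-12L_t-3+\frac3u+\frac{6(2x-1)\Phi-9\ln x}{u^2}\Big),\\
K_{4,0}&=\sigma-1, &\hat K_4&=-\hat K_2-3\sigma+\frac14.
\end{aligned}\tag{A.6}
$$

**Assembly.** Contract the symmetric part of $\mathcal M$ with two $W$ propagators and a massless fermion line. The coefficient of $\gamma_\alpha\otimes\gamma_\alpha$ is

$$
\Big\langle\Delta^2\Big[\frac{2(1-xf_V)}z+\frac{d-2}df_A\Big]\Big\rangle+\Big\langle\Delta^2\Big[2(1-xf_V)+\frac zd(1-xf_S)\Big]\Big\rangle.\tag{A.7}
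$$

The first term is the Feynman-gauge result. The second comes from the longitudinal parts of the propagators, which do not contribute to the antisymmetric part. Its $x$-dependent piece is $E=-2K_2-K_3/4$.

The box enters $Y$ with a factor $-1/4$, and $Y^{\rm SM}$ is gauge independent. Therefore

$$
R=C+\tfrac14E,\tag{A.8}
$$

where $C$ is the Feynman-gauge $Z$ penguin.

We take $Y^{\rm SM}=C-B$ and $X^{\rm SM}=C-4B_+$ from Refs. [3,4]. In the notation of Eq. (3.15), the published functions are

$$
\begin{aligned}
C_0&=\frac{(3x^2+2x)\ln x}{8u^2}+\frac{x^2-6x}{8u}, &\hat C&=\frac{3x}{4u}-\frac{3x\,[(x^2+4)\Phi+(x-5)\ln x]}{4u^2},\\
B_0&=\frac{x\ln x}{4u^2}-\frac x{4u}, &\hat B&=\frac{3x(\ln x-\Phi)}{2u^2}+3B_0,
\end{aligned}\tag{A.9}
$$

with $B_{+,0}=B_0$ and $\hat B_+=\hat B-\frac92B_0$.

As a check, we insert Eq. (A.3) into the first term of Eq. (A.7) and subtract its value at $x=0$. The two-loop part is $15x(\ln x-\Phi)/u^2-6B_0$. This equals $2(\hat B+4\hat B_+)$, the symmetric combination of the published boxes.

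A constant field coupled to $u_L$ and $u_R$ shifts the momentum in $\mathcal M$. Thus

$$
(P_L+P_R)\gamma_\alpha=-\tfrac14\big\langle\Delta(\delta_{\mu\nu}+k_\mu k_\nu)\,\partial_\alpha\mathcal M_{\mu\nu}\big\rangle.
$$

We integrate by parts and use $\langle z\Delta^2\rangle=\frac d2\langle\Delta\rangle$, with $\langle\Delta\rangle=-(L+1)$ after subtraction. With Eq. (3.12), this gives

$$
P_L=2R+\tfrac14\big(K_4+\tfrac12K_3-2K_1-L-1\big).\tag{A.10}
$$

The box $T$ has one massless quark line, which also receives a gluon correction. By Eq. (A.3), its symmetric part changes by $2\alpha_F(\delta_{\mu\nu}-k_\mu k_\nu/z)\not k/z$. Its antisymmetric part is multiplied by $1-3\alpha_F$, the familiar correction to the Bjorken sum rule.

Both changes are transverse. Contracted with the tree-level top line, they give $(-\frac32+\frac92)\alpha_F/s$, which is $3\alpha_F$ times the lowest-order integrand. The color-singlet part of $T$ is therefore

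$$
4B+12\alpha_FB_0+E.\tag{A.11}
$$

Eqs. (A.8), (A.10) and (A.11) yield Eqs. (3.16) and (3.17).

## B Gluon exchange between the quark lines

Let the $W$ momenta be $k_1$ and $k_2$, and let the gluon momentum be $q=k_1-k_2$. We write $Q=q^2$, and $k_\perp$ for the part of $k_i$ orthogonal to $q$. The three attachments of the gluon to the top line give

$$
\Gamma_{\mu\nu\lambda}=\frac{\gamma_\mu\not k_1\gamma_\nu\not q\gamma_\lambda}{Qs_1}+\frac{\gamma_\mu(\not k_1\gamma_\lambda\not k_2-x\gamma_\lambda)\gamma_\nu}{s_1s_2}-\frac{\gamma_\lambda\not q\gamma_\mu\not k_2\gamma_\nu}{Qs_2}.\tag{B.1}
$$

The massless line is the same expression at $x=0$, with the order of the Dirac matrices reversed. The prefactor is $\tilde\alpha_s\,T^a\otimes T^a$, and a Fierz transformation turns the color structure into a factor $1/3$.

We regulate the infrared divergence by requiring $Q>Q_0$ in both theories. Eq. (3.19) implies $\gamma_{[3]}\otimes\gamma_{[3]}\to(6+2\epsilon)\,\gamma\otimes\gamma$ for the antisymmetrized product of three Dirac matrices. The WET loop is $-\frac4d(6+2\epsilon)\langle Q^{-2}\rangle$ times the leading coefficient, and after subtraction this factor is $-6(L-\ln Q_0)-11$. Removing it from the full amplitude gives the term $(6L+11)T_0$. The remaining integrals are of the form

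$$
\mathcal R[\Psi]=\lim_{Q_0\to0}\Big[\int_{Q_0}^{z_*}\frac{dQ}Q\,\Psi(Q)+\Psi(0)\ln Q_0\Big].\tag{B.2}
$$

With $\bar y=1-y$, $h=1+uy$ and $g=\ln[h/(y\bar y)]$, they reduce to

$$
\begin{aligned}
N_1&=\int_0^1dy\,\big(g^2-g^2|_{x=1}\big)=\frac{2[x\ln x-(x+1)\bar\Phi]}u-6,\\
N_2&=\int_0^1dy\,h\,(g^2-2g+2)=\frac{(x+x^2/2)\ln x-(1+x^2)\bar\Phi}u+(x+1)\Big(\frac54-\zeta_2\Big).
\end{aligned}\tag{B.3}
$$

We abbreviate $\varphi(x)=-[N_2(x)-N_2(1)]/(4u)$, where $N_2(1)=6-2\zeta_2$.

**Feynman-gauge part.** This part is ultraviolet finite, so we use four-dimensional Dirac algebra. The same box occurs in non-leptonic decays and was first calculated in Ref. [20]. We rederive it to keep a single scheme. After symmetrizing in $1\leftrightarrow2$, the coefficient of $\gamma\otimes\gamma$ is the integral of

$$
\frac{\Delta_1\Delta_2}Q\Big\{-\frac{8k_\perp^2}{Qs_1z_1}-\frac{4Qk_\perp^2}{s_1s_2z_1z_2}+\frac x{s_1s_2}\Big[\frac{4k_1\!\cdot q}{Qz_1}+\frac{2k_1\!\cdot k_2}{z_1z_2}\Big]\Big\}.\tag{B.4}
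$$

Partial fractions and one Feynman parameter turn the first term into $24[\varphi(x)-\varphi(0)]/x$. For the other terms, angular averaging gives

$$
\begin{aligned}
&\int_0^\infty dz_1\frac{\Delta_1}{s_1}\int_0^{z_1}dz_2\frac{\Delta_2}{s_2}\Big[\frac{2z_2^2+6xz_2}{z_1}-6z_2\Big]\\
&\qquad=\frac{2\ln x}u+\frac{2(2x-1)}x\zeta_2+\frac{2-12x}{xu^2}\bar\Phi-\frac{6x+4x^2}{u^2}\Phi.
\end{aligned}\tag{B.5}
$$

The sum tends to $8\zeta_2-29$ as $x\to0$. Subtracting this value gives $t_W$.

**Longitudinal part.** Contracting the massless line with $k_{1\mu}$ or $k_{2\nu}$ gives $2\gamma_{[\lambda}\not q\gamma_{\sigma]}/Q$, where $\sigma$ is the remaining $W$ index. This projects the top line onto the same antisymmetric structure.

After subtracting $x=0$, each single contraction of Eq. (B.1) has the coefficient $x(s_1+s_2+Q)/(Qs_1s_2)$. The double contraction has the same coefficient times $k_\perp^2/(d-1)$. Their sum is $-\frac4d(6+2\epsilon)\langle\Psi/Q^2\rangle_q$, with

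$$
\Psi(Q)=-x\Big\langle\Delta_1\Delta_2\Big(2+\frac{k_\perp^2}{d-1}\Big)\frac{s_1+s_2+Q}{2s_1s_2}\Big\rangle_k+\frac x{4\epsilon}.\tag{B.6}
$$

The last term is the one-loop counterterm, and $\Psi(0)=E_0$.

Partial fractions give $\Psi=\Psi_1+\Psi_2$, where

$$
\Psi_1=-\frac xu\big(\mathcal G_{11}-\mathcal G_{x1}\big)+\frac x{4\epsilon},\qquad \Psi_2=-\frac{xQ}{2u^2}\big(\mathcal G_{11}-2\mathcal G_{x1}+\mathcal G_{xx}\big),
$$

$$
\mathcal G_{ab}=(\mu^2e^{\gamma_E})^\epsilon\int_0^1dy\Big[2\Gamma(\epsilon)\mathcal D^{-\epsilon}+\tfrac12\Gamma(\epsilon-1)\mathcal D^{1-\epsilon}\Big],\qquad \mathcal D=ya+\bar yb+y\bar yQ.
$$

We integrate over $Q$ first. With $l_*=\ln z_*$,

$$
\mathcal R[\Psi_1]=-\frac xuN_1-x\varphi-\frac x4\Big[(L+2)l_*-\frac{l_*^2}2-\zeta_2\Big].\tag{B.7}
$$

For $\Psi_2$ we need the integral

$$
\int_0^1\frac{dy}{y\bar y}\big[\Theta(1)+\Theta(x)-\Theta(1+uy)-\Theta(x-uy)\big].
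$$

For $\Theta(h)=h\ln h$, $h^2\ln h$ and $h^2$, it equals $2(\bar\Phi+x\Phi)$, $2(\bar\Phi+x^2\Phi+xu\ln x-u^2)$ and $2u^2$, respectively. The $Q$ integration produces $\Theta=-2h\ln h+\frac14h^2\ln h-\frac38h^2$, up to a linear term that drops out. Hence

$$
\mathcal R[\Psi_2]=-\frac x4l_*-\frac x8+\frac{x\,[(x^2-8x)\Phi-7\bar\Phi]}{4u^2}+\frac{x^2\ln x}{4u}.\tag{B.8}
$$

For $Q>z_*$, the massless integrals give

$$
\Psi\to-\frac x{4\epsilon}\Big[c_\Gamma(1+3\epsilon+6\epsilon^2)\Big(\frac{\mu^2}Q\Big)^\epsilon-1\Big].
$$

This region contributes the finite part $\frac{3x}2(\frac12t^2+3t+\frac{37}8)$, with $t=L-l_*$. Adding $-6\mathcal R[\Psi_1+\Psi_2]$ cancels $l_*$ and leaves $\frac{3x}2(\frac12L^2+3L+\frac{37}8)+t_G$. This completes Eq. (3.18).

As a check of the constants, at $x=1$ the integral of Eq. (B.6) is a product of Gamma functions for any $d$. At $L=0$, the longitudinal part including the WET subtraction is then $79/16$. This agrees with $11E_0+\frac{111}{16}+t_G$, since $E_0=-1$ and $t_G=9$ at that point.
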